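\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{theoA}{Theorem A}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\na}{\nabla}
\newcommand{\nas}{\nabla^s}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\Tinf}{\Theta_\infty}
\newcommand{\oT}{\overline{\Theta}}
\newcommand{\tm}{T_{max}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
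\newcommand{\head}[1]{\medskip\noindent{\bf #1}\quad}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}
\title{Eventual regularity and exponential stabilization of rough-data solutions in three-dimensional nonlinear thermoviscoelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In a smoothly bounded domain $\Om\subset\R^3$, the Kelvin--Voigt system
\[
\left\{\begin{array}{l}
u_{tt}=\dv\big(\D\nas u_t+\C\nas u-\Theta\B\big),\\[1mm]
\Theta_t=\Delta\Theta+\lan\D\nas u_t,\nas u_t\ran-\Theta\lan\B,\nas u_t\ran
\end{array}\right.
\]
with constant coefficients is studied for a clamped and thermally insulated body, and for initial data of arbitrary finite energy $E$.
Although the energy is supercritical, there is a global generalized solution which becomes a strong solution after a time $T$, and which satisfies
\[
\|u(\cdot,t)\|_{W^{1,2}(\Om)}+\|u_t(\cdot,t)\|_{W^{1,2}(\Om)}+\Big\|\Theta(\cdot,t)-\frac{E}{|\Om|}\Big\|_{W^{1,r}(\Om)}\le C(r)e^{-\lambda t}
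\]
for all $t\ge T$ and $r\in(1,\frac32)$. The numbers $T$, $\lambda>0$ and $C(r)$ depend on the data only through $E$, and no strong solution of energy $E$ can blow up after time $T$.
The proof compares $\Theta$ with the solution of a heat equation with quadratic absorption and a nonlocally saturated source.
In dimensions $n\ge5$, by contrast, finite-energy solutions obey no universal rate of decay.
\end{abstract}

\section{Introduction}
We study the initial-boundary value problem
\begin{equation}\label{0}
\left\{\begin{array}{ll}
u_{tt}=\dv\big(\D\nas u_t+\C\nas u-\Theta\B\big), & x\in\Om,\ t>0,\\[1mm]
\Theta_t=\Delta\Theta+\lan\D\nas u_t,\nas u_t\ran-\Theta\lan\B,\nas u_t\ran, & x\in\Om,\ t>0,\\[1mm]
u=0,\quad \partial_\nu\Theta=0, & x\in\partial\Om,\ t>0,\\[1mm]
u(x,0)=u_0(x),\quad u_t(x,0)=u_{0t}(x),\quad\Theta(x,0)=\Theta_0(x),\quad & x\in\Om,
\end{array}\right.
\end{equation}
the classical small-strain model for the displacement $u$ and the temperature $\Theta$ of a Kelvin--Voigt body (\cite{roubicek}, \cite{win_multi}).
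Here $\Om\subset\R^n$ is a bounded domain with smooth boundary, $\nas$ is the symmetric gradient, $\lan\cdot,\cdot\ran$ is the scalar product of matrices, and
\begin{equation}\label{BCD}
\B\in\R^{n\times n}_{sym},\qquad\text{and $\C,\D$ are self-adjoint positive definite linear maps on }\R^{n\times n}_{sym}.
\end{equation}
Density, heat capacity and conductivity are constant and have been scaled to $1$. Smooth solutions conserve the energy
\begin{equation}\label{energy}
\cE(u,u_t,\Theta):=\frac12\io|u_t|^2+\frac12\io\lan\C\nas u,\nas u\ran+\io\Theta
\end{equation}
and produce entropy according to
\begin{equation}\label{entropy}
\frac{d}{dt}\io\ln\Theta=\io|\na\ln\Theta|^2+\io\frac{\lan\D\nas u_t,\nas u_t\ran}{\Theta}.
\end{equation}
Thermodynamics thus predicts that the body comes to rest, and that all its energy ends up as uniformly distributed heat. We ask whether (\ref{0}) confirms this for arbitrary data with
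\begin{equation}\label{init}
u_0\in W_0^{1,2}(\Om;\R^n),\qquad u_{0t}\in L^2(\Om;\R^n),\qquad 0\le\Theta_0\in L^1(\Om),\quad\Theta_0\not\equiv0.
\end{equation}

\head{Large data in one dimension.}
For $n=1$, global solvability and relaxation in thermoviscoelasticity have long been understood (\cite{dafermos}, \cite{dafermos_hsiao}, \cite{racke_zheng}, \cite{hsiao_luo}).
Recently even viscosity has turned out to be dispensable there. For $\D=0$, Bies and Cie\'slak treated large regular data (\cite{BC1}, \cite{BC2}), and Winkler proved stabilization for all data as in (\ref{init}) (\cite{win_1d}).
The identification of the limit temperature and an exponential rate for such rough data followed in \cite{BC3}.
These results rely on pointwise upper bounds for $\Theta$, and the absence of a comparable multi-dimensional theory far from equilibrium, even for viscous materials, is pointed out in \cite{win_1d}.

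\head{Large data in three dimensions.}
For $n=3$, global regular solutions of (\ref{0}) are known for small data (\cite{shibata}).
Most large-data results modify the system, for instance by letting the heat capacity grow with $\Theta$ (\cite{blanchard_guibe}, \cite{roubicek}, \cite{pawlow_zajaczkowski}).
For $\D=0$ there are solutions with a defect measure (\cite{CMT}), while large time asymptotics have been obtained for small data (\cite{BCFLMT}) or after adding the term $-\Delta u_{tt}$ (\cite{ma_guo}).
For (\ref{0}) itself, the closest predecessor of the present paper is the following result of Winkler (\cite[Theorems 1.1 and 1.3, Proposition 1.4]{win_multi}); see also \cite{fricke} for positivity properties of these solutions.

\begin{theoA}
Let $n\ge2$, and assume (\ref{BCD}), (\ref{init}) and $\ln\Theta_0\in L^1(\Om)$. Then (\ref{0}) has a global generalized solution in the sense of Definition \ref{dg} such that for some $\Tinf>0$ and all $p\in(0,1)$,
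\[
\int_t^{t+1}\io|\Theta-\Tinf|^p\to0\qquad\text{and}\qquad\int_t^{t+1}\io|u_t|\to0\qquad\text{as }t\to\infty.
\]
\end{theoA}

In three dimensions this leaves open whether $u$ converges, whether $\Theta$ converges in $L^1(\Om)$, what the value of $\Tinf$ is, and how fast equilibrium is approached.
Moreover, a generalized solution satisfies the first equation in (\ref{0}) only up to a defect measure, and the second one only as an inequality.

\head{Main results: Eventual regularity and complete conversion of energy into heat.}
We show that these deficiencies can be confined to a bounded time interval, and that the thermodynamical prediction holds with an exponential rate.
Dependence of constants on $\Om,\B,\C$ and $\D$ is not indicated.

\begin{theo}\label{T1}
Let $n=3$, assume (\ref{BCD}), and let $E>0$. Then there exist $T>0$, $\lambda>0$ and, for each $r\in(1,\frac32)$, a number $C(r)>0$ with the following property.
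Whenever (\ref{init}) holds with $\cE(u_0,u_{0t},\Theta_0)=E$, the problem (\ref{0}) has a global generalized solution which on $[T,\infty)$ is a strong solution in the sense of Definition \ref{ds}, has energy $E$ there, and satisfies
\begin{equation}\label{decay}
\|u(\cdot,t)\|_{W^{1,2}(\Om)}+\|u_t(\cdot,t)\|_{W^{1,2}(\Om)}+\Big\|\Theta(\cdot,t)-\frac{E}{|\Om|}\Big\|_{W^{1,r}(\Om)}\le C(r)e^{-\lambda t}
\end{equation}
for all $t\ge T$ and $r\in(1,\frac32)$.
\end{theo}

In particular, $\Theta$ converges exponentially in $L^q(\Om)$ for all $q<3$.
Strong solutions are those for which $(u,u_t,\Theta)$ is continuous with values in $W_0^{1,2}\times W_0^{1,2}\times L^2$ and both equations hold as identities.
They exist locally in time and are uniquely determined by their data (Lemma \ref{loc}). Our second result bounds the time at which they can break down.

\begin{theo}\label{T2}
Let $n=3$, assume (\ref{BCD}), and let $E>0$. The constants in Theorem \ref{T1} can be chosen such that every strong solution of (\ref{0}) which has energy $E$ and exists on $[0,T]$ is global and satisfies (\ref{decay}).
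\end{theo}

Some restriction on the dimension is necessary.

\begin{theo}\label{T3}
Let $n\ge5$, assume (\ref{BCD}) with $\B\ne0$, let $E>0$, and let $\omega:[0,\infty)\to(0,\infty)$ satisfy $\omega(t)\to0$ as $t\to\infty$.
Then there are data of energy $E$ fulfilling (\ref{init}), with $u_{0t}=0$ and $\Theta_0$ a positive constant, such that every global generalized solution of (\ref{0}) satisfies
\[
\frac{\|u(\cdot,t)\|_{W^{1,2}(\Om)}}{\omega(t)}\to\infty\qquad\text{as }t\to\infty.
\]
\end{theo}

\noindent{\bf Remark.}\quad
i) The Kelvin--Voigt equation does not smooth the displacement. Under (\ref{init}) one therefore should not expect the heat source ever to be better than integrable, or $\Theta$ to become bounded.

ii) We construct solutions as limits of energy-conserving approximations. Such a limit already satisfies (\ref{decay}) for a.e.~large $t$ (Lemma \ref{lim}).
To obtain the heat equation as an identity, we restart it once, and in doing so add as heat any elastic energy that may have been lost by weak convergence.

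iii) We do not exclude singularities before time $T$, and like Theorem A, Theorem \ref{T1} concerns a suitably constructed solution. The case $n=4$ and the inviscid three-dimensional problem are not settled here.

\head{Challenges and ideas.}
Up to the lower-order elastic stress, (\ref{0}) is invariant under $(u_t,\Theta)\mapsto(\sigma u_t,\sigma^2\Theta)(\sigma x,\sigma^2t)$.
For $n=3$ the energy is thus supercritical to the same degree as in the Navier--Stokes equations.
There, Leray's proof of eventual regularity (\cite{leray}) works because the dissipation rate is a subcritical norm.
Nothing similar is visible in (\ref{0}). Viscous dissipation cancels from (\ref{energy}), and the right-hand side of (\ref{entropy}) can be arbitrarily small while almost all the energy sits in a tiny hot region.
What (\ref{entropy}) does control, for suitable $K$, is the integral
\begin{equation}\label{hot}
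\int\big|\{\Theta(\cdot,t)>K\}\big|^{\frac13}\,dt.
\end{equation}

Our main step extracts subcritical information from (\ref{hot}). With $Q:=\lan\D\nas u_t,\nas u_t\ran$ and some $a>0$, the temperature satisfies $\Theta_t\ge\Delta\Theta-a\Theta^2+\frac12Q$.
Inequalities of this kind are commonly used to prove positivity (\cite{FPR}). We use this one to obtain \emph{upper} bounds, by solving
\begin{equation}\label{z}
z_t=\Delta z-az^2+\frac{\Lambda P}{\Lambda+\io P},\qquad P:=\frac12Q+(\Theta-z)_+^2,
\end{equation}
with zero initial value and a large constant $\Lambda$. Comparison gives $0\le z\le\Theta$.
As the source in (\ref{z}) has mass at most $\Lambda$, the function $z$ is bounded in weak $L^3$, however singular $\Theta$ may be.
Since $2<3$, the absorption on the hot set is then controlled precisely by (\ref{hot}). The same relation between exponents makes $-\Delta z+z^2=\mu$ solvable for all finite measures $\mu$ in three dimensions (\cite{benilan_brezis}).
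If (\ref{hot}) is small, the source therefore cannot remain close to saturation, for otherwise $z$ would accumulate more heat than the body contains.
This yields a time at which $\io P$, and hence $\io|\na u_t|^2+\io\Theta^2$, is bounded in terms of $E$ (Lemma \ref{good}).

Local theory then provides a regular time interval of controlled length. On it, the entropy produced dominates the entire distance to equilibrium (Lemma \ref{obs}).
This gives both exponential decay of that distance and the persistence of regularity (Section \ref{s4}).
All estimates are uniform in an approximation parameter, which is removed in Section \ref{s5}. Section \ref{s6} shows that for $n\ge5$, entropy leaves small regions too slowly for any such result to hold.

\section{Solution concepts and preliminary results}
We write $\|\cdot\|_q$ for the norm in $L^q(\Om)$, abbreviate $\Theta(t):=\Theta(\cdot,t)$, and denote the spatial mean of $\Theta(t)$ by $\oT(t)$. We let
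\[
Q(w):=\lan\D\nas w,\nas w\ran,\qquad V:=W_0^{1,2}(\Om;\R^n),\qquad\|w\|_V^2:=\io Q(w).
\]
By Korn's inequality, this norm is equivalent to that of $W^{1,2}$. We will often use that $\io\lan\B,\nas w\ran=0$ for $w\in V$.
The following concept is that of \cite[Definition 2.1]{win_multi}, with the positivity property of the solutions constructed there included.

\begin{defi}\label{dg}
Let $u\in L^\infty_{loc}([0,\infty);V)$ and $\Theta\in L^\infty_{loc}([0,\infty);L^1(\Om))$ be such that $u_t\in L^\infty_{loc}([0,\infty);L^2(\Om))$, $u(0)=u_0$, $\nas u_t\in L^1_{loc}(\bom\times[0,\infty))$, $\Theta>0$ a.e., and $\na\min\{\Theta,k\}\in L^2_{loc}(\bom\times[0,\infty))$ for all $k>0$.
Then $(u,\Theta)$ is a \emph{global generalized solution} of (\ref{0}) if there are $\alpha>0$ and a weak-$\star$ measurable family $(\mu(t))_{t>0}$ of nonnegative Radon measures on $\bom$ such that
\begin{equation}\label{g1}
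\cE(u(t),u_t(t),\Theta(t))+\alpha\,\mu(t)(\bom)\le\cE(u_0,u_{0t},\Theta_0)\qquad\text{for a.e.~}t>0,
\end{equation}
that for all $\vp\in C_0^\infty(\Om\times[0,\infty);\R^n)$,
\begin{equation}\label{g2}
\int_0^\infty\!\!\io u_t\cdot\vp_t+\io u_{0t}\cdot\vp(0)=\int_0^\infty\!\!\io\lan\D\nas u_t+\C\nas u-\Theta\B,\nas\vp\ran-\int_0^\infty\!\!\int_{\bom}\lan\B,\nas\vp\ran\,d\mu(t)dt,
\end{equation}
and that
\begin{align}
-\int_0^\infty\!\!\io h(\Theta)\vp_t-\io h(\Theta_0)\vp(0)&\ge-\int_0^\infty\!\!\io h''(\Theta)|\na\Theta|^2\vp-\int_0^\infty\!\!\io h'(\Theta)\na\Theta\cdot\na\vp\nonumber\\
&\quad+\int_0^\infty\!\!\io h'(\Theta)\big\{Q(u_t)-\Theta\lan\B,\nas u_t\ran\big\}\vp\label{g3}
\end{align}
for all nonnegative $\vp\in C_0^\infty(\bom\times[0,\infty))$ and all nondecreasing concave $h\in C^\infty([0,\infty))$ for which $h'$ has bounded support.
\end{defi}

From now on until the end of Section \ref{s5} we let $n=3$. We treat (\ref{0}) and its approximations simultaneously by considering, for $\eps\in[0,1]$ and with the boundary conditions from (\ref{0}), the system
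\begin{equation}\label{0eps}
\left\{\begin{array}{l}
u_{tt}=\dv\big(\D\nas u_t+\C\nas u-f_\eps(\Theta)\B\big),\\[1mm]
\Theta_t=\Delta\Theta+g_\eps(u_t,\Theta),
\end{array}\right.
\end{equation}
where
\[
f_\eps(\xi):=\frac{\xi_+}{1+\eps\xi_+}\qquad\text{and}\qquad g_\eps(v,\theta):=Q(v)-f_\eps(\theta)\lan\B,\nas v\ran.
\]
Each $f_\eps$ has Lipschitz constant $1$, and $\eps=0$ corresponds to (\ref{0}). Unless stated otherwise, constants are independent of $\eps$.
We fix $a>0$ such that
\begin{equation}\label{a}
|\xi\lan\B,X\ran|\le\frac12\lan\D X,X\ran+a\xi^2\quad\text{for }\xi\in\R,\ X\in\R^{3\times3}_{sym},\qquad\text{whence}\quad g_\eps(v,\theta)\ge\frac12Q(v)-a\theta^2.
\end{equation}

\begin{defi}\label{ds}
A \emph{strong solution} of (\ref{0eps}) on an interval $J$ is a pair with $u\in C^1(J;V)$ and $0\le\Theta\in C^0(J;L^2(\Om))\cap L^1_{loc}(J;W^{1,1}(\Om))$ such that for all $w\in V$ and $\psi\in C^1(\bom)$,
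\begin{align*}
\frac{d}{dt}\io u_t\cdot w&=-\io\lan\D\nas u_t+\C\nas u-f_\eps(\Theta)\B,\nas w\ran,\\
\frac{d}{dt}\io\Theta\psi&=-\io\na\Theta\cdot\na\psi+\io g_\eps(u_t,\Theta)\psi
\end{align*}
in the sense of distributions. For such a solution we write $N(t):=\|u(t)\|_V+\|u_t(t)\|_V+\|\Theta(t)\|_2$.
\end{defi}

Let $e^{t\Delta}$ be the Neumann heat semigroup. We use the standard facts that
\begin{equation}\label{sg}
\|e^{t\Delta}\psi\|_q+t^{\frac12}\|\na e^{t\Delta}\psi\|_q\le C(q)t^{-\frac32(1-\frac1q)}\|\psi\|_1\qquad\text{for }t\in(0,1],\ q\in[1,\infty]
\end{equation}
(see \cite[Lemma 1.3]{win_jde}), and that its kernel is continuous and positive on $\bom\times\bom$ for $t>0$.
The operator $A:=-\dv(\D\nas\cdot)$ is an isometry from $V$ onto $V^\star$ and is self-adjoint in $L^2$, so that $\|e^{-tA}\|_{V^\star\to V}\le\frac1t$. We put
\[
(\cH g)(t):=\int_0^te^{(t-s)\Delta}g(s)ds,\qquad(\cS F)(t):=\int_0^te^{-(t-s)A}F(s)ds.
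\]
Testing with eigenfunctions shows that on $J=[0,\tau]$, the identities in Definition \ref{ds} amount to
\begin{equation}\label{voc}
u_t=e^{-tA}u_t(0)+\cS\big[\dv(\C\nas u-f_\eps(\Theta)\B)\big],\qquad\Theta=e^{t\Delta}\Theta(0)+\cH\big[g_\eps(u_t,\Theta)\big].
\end{equation}
We shift the origin of time in such formulae without further mention.

Since our heat sources are merely integrable, we record a chain rule and a comparison principle at this level of regularity.

\begin{lem}\label{chain}
Let $\theta=e^{t\Delta}\theta_0+\cH g$ with $\theta_0\in L^1(\Om)$ and $g\in L^1(\Om\times(0,T))$.

i) If $h\in C^2(\R)$ is concave with $h'$ bounded, and if $0\le\vp\in C^1(\bom\times[0,T])$, then
\[
\io h(\theta)\vp\,\Big|_{t=0}^{t=T}-\int_0^T\!\!\io h(\theta)\vp_t\ge\int_0^T\!\!\io\Big\{-h''(\theta)|\na\theta|^2\vp-h'(\theta)\na\theta\cdot\na\vp+h'(\theta)g\vp\Big\}.
\]

ii) If $\theta_0\le0$, and if $g\le0$ a.e.~in $\{\theta>0\}$, then $\theta\le0$.
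\end{lem}
\begin{proof}
For smooth compactly supported $\theta_0$ and $g$, i) holds with equality. Approximating general data in $L^1$, by (\ref{sg}) we obtain convergence of the solutions in $C^0([0,T];L^1(\Om))\cap L^1((0,T);W^{1,1}(\Om))$.
Along a subsequence, Fatou's lemma applies to the term containing $h''$, and all other terms converge.
For ii), take $\vp=1$ and $h$ with $h=0$ on $(-\infty,0]$ and $h<0$ on $(0,\infty)$. Then $h'(\theta)g\ge0$, so that $\io h(\theta(t))\ge0$ for all $t$.
\end{proof}

If $\theta\ge\xi_0$, it is of course sufficient in i) that $h$ be given on $[\xi_0,\infty)$.
Next, for $\tau\in(0,1]$, a Banach space $Y$ and $y\in C^0([0,\tau];Y)$ we let
\[
[y]_Y:=\sup_{0\le t\le\tau}\|y(t)\|_Y+\sup_{0<s<t\le\tau}\Big(\frac{s}{t-s}\Big)^{\frac14}\|y(t)-y(s)\|_Y.
\]
The second of the following linear estimates is a weak $L^3$ bound of a type known from \cite{meyer}.

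\begin{lem}\label{lin}
There is $C_1>0$ such that for all $0\le t\le\tau\le1$, $\theta_0\in L^2(\Om)$, $g\in L^\infty((0,\tau);L^1(\Om))$ and all measurable $G\subset\Om$,
\begin{align}
[e^{t\Delta}\theta_0+\cH g]_{L^2}&\le C_1\|\theta_0\|_2+C_1\tau^{\frac14}\|g\|_{L^\infty((0,\tau);L^1)},\label{l1}\\
\|(\cH g)(t)\|_{L^2(G)}&\le C_1|G|^{\frac16}\|g\|_{L^\infty((0,\tau);L^1)}.\label{l2}
\end{align}
If $F\in C^0([0,\tau];V^\star)$ and $[F]_{V^\star}<\infty$, then $\cS F\in C^0([0,\tau];V)$ and
\begin{equation}\label{l3}
\|(\cS F)(t)\|_V\le C_1\|F\|_{L^\infty((0,\tau);V^\star)}^{\frac34}[F]_{V^\star}^{\frac14}.
\end{equation}
\end{lem}
\begin{proof}
We may assume $\|g\|_{L^\infty((0,\tau);L^1)}=1$. For $0<s<t$ we have $\|e^{t\Delta}-e^{s\Delta}\|_{L^2\to L^2}\le\min\{1,\frac{t-s}{s}\}$.
By (\ref{sg}) and analyticity, $\|\Delta e^{\sigma\Delta}\|_{L^1\to L^2}\le C\sigma^{-\frac74}$, and thus
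\[
\|(\cH g)(t)-(\cH g)(s)\|_2\le C\int_0^{t-s}\sigma^{-\frac34}d\sigma+C\int_0^s\big\{\sigma^{-\frac34}-(\sigma+t-s)^{-\frac34}\big\}d\sigma\le8C(t-s)^{\frac14}.
\]
This gives (\ref{l1}). Using (\ref{sg}) with $q=2$ and $q=\infty$, we obtain (\ref{l2}) from
\[
\int_0^\infty\min\big\{\sigma^{-\frac34},|G|^{\frac12}\sigma^{-\frac32}\big\}d\sigma=6|G|^{\frac16}.
\]
Finally,
\[
(\cS F)(t)=A^{-1}(1-e^{-tA})F(t)+\int_0^1te^{-t(1-\sigma)A}\big(F(t\sigma)-F(t)\big)d\sigma.
\]
The first summand is continuous in $V$, with norm at most $\|F(t)\|_{V^\star}$. The integrand is continuous with respect to $t\in[0,\tau]$ with values in $V$, and its norm does not exceed
\[
\frac{1}{1-\sigma}\big(2\|F\|_{L^\infty((0,\tau);V^\star)}\big)^{\frac34}[F]_{V^\star}^{\frac14}\Big(\frac{1-\sigma}{\sigma}\Big)^{\frac1{16}},
\]
which is integrable over $(0,1)$.
\end{proof}

These estimates lead to a local theory which is uniform in $\eps$.

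\begin{lem}\label{loc}
For each $\eps\in[0,1]$ and all data in $V\times V\times L^2(\Om)$ with $\Theta_0\ge0$, (\ref{0eps}) has a unique maximally extended strong solution on some interval $[0,\tm)$.
Its energy is constant, and $\tm=\infty$ if $\eps>0$. Moreover, there are $C_2>0$ and, for each $M>0$, a number $\tau(M)\in(0,1]$ such that
\begin{equation}\label{ext}
N(t_1)\le M\quad\text{implies that}\quad\tm>t_1+\tau(M)\ \text{ and }\ N\le C_2M\text{ on }[t_1,t_1+\tau(M)].
\end{equation}
\end{lem}
\begin{proof}
Let the data have norm at most $M$. Let $X$ consist of all $(v,\theta)\in L^2((0,\tau);V\times L^2(\Om))$ with $\|v\|_V+\|\theta\|_2\le R$ a.e.~in $(0,\tau)$; this is a closed subset of that space.
For $(v,\theta)\in X$ we put $u(t):=u_0+\int_0^tv$ and
\[
\hat\theta:=e^{t\Delta}\Theta_0+\cH[g_\eps(v,\theta)],\qquad\hat v:=e^{-tA}u_{0t}+\cS\big[\dv(\C\nas u-f_\eps(\hat\theta)\B)\big].
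\]
Since $\|g_\eps(v,\theta)\|_1\le CR^2$, $[u]_V\le M+2\tau R$ and $[f_\eps(\hat\theta)]_{L^2}\le[\hat\theta]_{L^2}$, Lemma \ref{lin} shows that $\hat v$ and $\hat\theta$ are continuous, with
\[
\|\hat v(t)\|_V+\|\hat\theta(t)\|_2\le c_1\big(M+\tau R+\tau^{\frac14}R^2\big).
\]
On the ball of radius $R$, the map $g_\eps:V\times L^2\to L^1$ has Lipschitz constant $CR$.
If two elements of $X$ have distance $d$, then by (\ref{sg}) and Young's convolution inequality, the corresponding $\hat\theta$ differ by at most $CR\tau^{\frac14}d$ in $L^2((0,\tau);L^2(\Om))$.
As $\|\cS F\|_{L^2((0,\tau);V)}\le\|F\|_{L^2((0,\tau);V^\star)}$, the corresponding $\hat v$ differ by at most $C(\tau+R\tau^{\frac14})d$.
For $R:=2c_1M$ and small $\tau=\tau(M)$ we thus have a contraction on $X$, whose fixed point solves (\ref{voc}). The same difference estimate, with larger $R$ and on short intervals, gives uniqueness, and (\ref{ext}) follows.

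Since $g_\eps\ge0$ where $\Theta<0$, Lemma \ref{chain} ii) yields $\Theta\ge0$. As $u_t\in C^0([0,\tm);V)\cap C^1([0,\tm);V^\star)$, we may test the two equations by $u_t$ and $1$ to see that the energy is constant.

Suppose finally that $\eps>0$ and $\tm<\infty$. Let $t_0:=(\tm-1)_+$, $t\in(t_0,\tm)$ and $y:=\max_{[t_0,t]}\|u_t\|_V$, and allow constants to depend on $\eps$ and the solution, but not on $t$.
Because $f_\eps\le\frac1\eps$, the function $F:=\dv(\C\nas u-f_\eps(\Theta)\B)$ is bounded in $V^\star$, while (\ref{l1}) gives $[\Theta]_{L^2}+[F]_{V^\star}\le C(1+y^2)$ on $[t_0,t]$.
By (\ref{l3}), $y\le C+C(1+y^2)^{\frac14}$. Hence $N$ is bounded on $[t_0,\tm)$, which contradicts (\ref{ext}).
\end{proof}

In what follows, a \emph{solution of energy $E$} is a maximally extended strong solution of (\ref{0eps}), for some $\eps\in[0,1]$, with $\cE\equiv E>0$. We write
\[
\Tinf:=\frac{E}{|\Om|},\qquad\cE_m(t):=\frac12\io|u_t|^2+\frac12\io\lan\C\nas u,\nas u\ran=|\Om|\big(\Tinf-\oT(t)\big).
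\]
With $\ell_\eps(\xi):=\ln\xi+\eps\xi$, which is a primitive of $1/f_\eps$, we further let
\[
\cL(t):=|\Om|\ell_\eps(\Tinf)-\io\ell_\eps(\Theta),\qquad\cJ(t):=\io\ln\frac{\oT}{\Theta},\qquad\cD(t):=\io|\na\ln\Theta|^2.
\]
Then $\cJ\ge0$ by Jensen's inequality, and
\begin{equation}\label{split}
\cL=|\Om|\big(\ell_\eps(\Tinf)-\ell_\eps(\oT)\big)+\cJ\ge\frac{\cE_m}{\Tinf}+\cJ.
\end{equation}
The entropy deficit $\cL$ decreases as soon as the temperature is bounded away from zero.

\begin{lem}\label{ent}
For any solution of energy $E$ and any $0\le t_0\le t<\tm$,
\begin{equation}\label{low}
\Theta(t)\ge e^{-a(t-t_0)}e^{(t-t_0)\Delta}\min\{\Theta(t_0),1\}.
\end{equation}
If $\Theta(t_0)$ has a positive lower bound, then
\begin{equation}\label{Ld}
\cL(t)+\int_s^t\cD\le\cL(s)\qquad\text{for }t_0\le s\le t<\tm.
\end{equation}
\end{lem}
\begin{proof}
The right-hand side $z$ of (\ref{low}) satisfies $z_t=\Delta z-az$ and $0\le z\le1$. Where $z>\Theta$, (\ref{a}) gives $-az-g_\eps\le-az+a\Theta^2\le0$, so that Lemma \ref{chain} ii) applies to $z-\Theta$.
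In the second situation, $\Theta$ thus has a positive lower bound on $[s,t]$, and we may use Lemma \ref{chain} i) with $h=\ell_\eps$ and $\vp=1$.
Since $\io\ell_\eps'(\Theta)g_\eps=\io Q(u_t)/f_\eps(\Theta)\ge0$, this yields (\ref{Ld}).
\end{proof}

\section{Detecting times of regularity}
We begin with the construction of the minorant in (\ref{z}). The point is that its bound involves no norm of the solution.

\begin{lem}\label{mino}
Let $(u,\Theta)$ be a strong solution of (\ref{0eps}) on $[0,1]$, and let $\Lambda>0$. Then there is $z\in C^0([0,1];L^2(\Om))$ such that $0\le z\le\Theta$ and
\begin{equation}\label{zeq}
z=\cH[m-az^2],\qquad\text{where}\quad m:=\frac{\Lambda P}{\Lambda+\|P\|_1},\quad P:=\frac12Q(u_t)+(\Theta-z)_+^2.
\end{equation}
Moreover,
\begin{equation}\label{zb}
\|z(t)\|_{L^2(G)}\le C_1\Lambda|G|^{\frac16}\qquad\text{for all }t\in[0,1]\text{ and all measurable }G\subset\Om.
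\end{equation}
\end{lem}
\begin{proof}
The map $P\mapsto\Lambda P/(\Lambda+\|P\|_1)$ is Lipschitz continuous on $L^1(\Om)$. Hence $(t,z)\mapsto m-az_+^2$ is continuous from $[0,1]\times L^2(\Om)$ to $L^1(\Om)$, and it is Lipschitz continuous in $z$ on bounded sets, uniformly in $t$.
By (\ref{l1}) and the contraction principle, the equation $z=\cH[m-az_+^2]$ has a local solution, which can be continued within $[0,1]$ as long as $\|z\|_2$ stays bounded.

Where $z<0$, the source equals $m\ge0$, so that $z\ge0$ by Lemma \ref{chain} ii). Where $z>\Theta$, we have $m\le P=\frac12Q(u_t)$, and therefore (\ref{a}) gives
\[
m-az^2-g_\eps(u_t,\Theta)\le a(\Theta^2-z^2)\le0.
\]
Lemma \ref{chain} ii) now shows that $z\le\Theta$. In particular, $z$ exists on $[0,1]$.
Finally, $0\le z\le\cH m$ and $\|m(t)\|_1\le\Lambda$, so that (\ref{zb}) follows from (\ref{l2}).
\end{proof}

The mass balance for $z$ now turns smallness of the hot set into a subcritical bound.

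\begin{lem}\label{good}
For all $E>0$ and $K>0$ there are $\eta=\eta(E,K)>0$ and $M=M(E,K)>0$ such that if a solution of energy $E$ satisfies $\tm>t_0+1$ and
\begin{equation}\label{small}
\int_{t_0}^{t_0+1}\big|\{\Theta(t)>K\}\big|^{\frac13}dt\le\eta
\end{equation}
for some $t_0\ge0$, then $N(t_1)\le M$ for some $t_1\in[t_0,t_0+1]$.
\end{lem}
\begin{proof}
We may assume that $t_0=0$. We let
\[
\Lambda:=2(E+aKE+1),\qquad\eta:=\frac{1}{aC_1^2\Lambda^2},
\]
and take $z$, $m$ and $P$ from Lemma \ref{mino}. Using $z\le\Theta$ on $\{\Theta\le K\}$ and (\ref{zb}) on its complement, we see that
\[
\io z^2(t)\le KE+C_1^2\Lambda^2\big|\{\Theta(t)>K\}\big|^{\frac13}.
\]
Integrating (\ref{zeq}) over $\Om$ at time $1$ thus gives
\[
\int_0^1\frac{\Lambda\|P(t)\|_1}{\Lambda+\|P(t)\|_1}dt=\io z(1)+a\int_0^1\!\!\io z^2\le E+aKE+1=\frac\Lambda2.
\]
Hence $\|P(t_1)\|_1\le\Lambda$ for some $t_1\in[0,1]$. At this time,
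\[
\|u_t\|_V^2\le2\Lambda\qquad\text{and}\qquad\|\Theta\|_2\le\|\Theta-z\|_2+\|z\|_2\le\Lambda^{\frac12}+C_1\Lambda|\Om|^{\frac16},
\]
while $\|u\|_V^2\le CE$ at all times.
\end{proof}

Shortly after such a time, $\Theta$ itself satisfies a bound like (\ref{zb}), and the mechanical variables can be estimated by thermal quantities alone.

\begin{lem}\label{after}
Let $M>0$ and $\tau:=\tau(M)$. There is $C(M)>0$ such that if a maximally extended strong solution satisfies $N(t_1)\le M$, then with $s_1:=t_1+\frac\tau4$ we have
\begin{equation}\label{weak3}
\|\Theta(t)\|_{L^2(G)}\le C(M)|G|^{\frac16}\qquad\text{for all }t\in[s_1,t_1+\tau]\text{ and all measurable }G\subset\Om,
\end{equation}
and for each $s_2\in[t_1+\frac\tau2,t_1+\tau]$,
\begin{equation}\label{mech}
\int_{s_1}^{s_2}\big(\|u\|_V^2+\|u_t\|_V^2\big)\le C(M)\big(\oT(s_2)-\oT(s_1)\big)_++C(M)\int_{s_1}^{s_2}\|\Theta-\oT\|_2^2.
\end{equation}
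\end{lem}
\begin{proof}
By (\ref{ext}), $\|g_\eps(u_t,\Theta)\|_1\le CM^2$ on $[t_1,t_1+\tau]$, and by (\ref{sg}), $\|e^{(t-t_1)\Delta}\Theta(t_1)\|_\infty\le CM\tau^{-\frac32}$ for $t\in[s_1,t_1+\tau]$.
Thus (\ref{weak3}) follows from (\ref{voc}) and (\ref{l2}).

Let $p:=f_\eps(\Theta)-f_\eps(\oT)$, so that $|p|\le|\Theta-\oT|$. Integrating the heat equation gives
\[
\int_{s_1}^{s_2}\|u_t\|_V^2=|\Om|\big(\oT(s_2)-\oT(s_1)\big)+\int_{s_1}^{s_2}\!\!\io p\lan\B,\nas u_t\ran,
\]
which by (\ref{a}) implies the estimate for $u_t$ in (\ref{mech}).
Next, fix $0\le\zeta\in C_0^\infty((s_1,s_1+\frac\tau4))$ with $\int\zeta=1$ and $\|\zeta\|_{C^1}\le C\tau^{-2}$, and let $w:=\int\zeta(t)u(t)dt\in V$. Testing the first equation by $\zeta(t)w$ yields
\[
\io\lan\C\nas w,\nas w\ran=\int_{s_1}^{s_2}\!\!\io\Big\{\zeta'u_t\cdot w-\zeta\lan\D\nas u_t-p\B,\nas w\ran\Big\}.
\]
Therefore $\|w\|_V\le C\tau^{-2}\int_{s_1}^{s_2}(\|u_t\|_V+\|p\|_2)$. Since $\|u(t)-w\|_V\le\int_{s_1}^{s_2}\|u_t\|_V$ for $t\in[s_1,s_2]$, the estimate for $u$ follows.
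\end{proof}

\section{Stabilization of strong solutions. Proof of Theorem \ref{T2}}\label{s4}
A first application shows that a body of positive energy cannot stay cold. It is the reason why our constants do not depend on the initial entropy.

\begin{lem}\label{pos}
For each $E>0$ there is $\delta_E\in(0,1]$ such that every solution of energy $E$ satisfies $\Theta(t)\ge\delta_E$ whenever $4\le t<\tm$.
\end{lem}
\begin{proof}
Let $\tm>4$ and $\gamma:=\max_{t\in[0,2]}\io\min\{\Theta(t),1\}$, so that $|\{\Theta(t)>1\}|\le\gamma$ for $t\in[0,2]$. All constants below depend only on $E$.

Suppose that $\gamma^{\frac13}\le\min\{1,\eta(E,1)\}$. Then Lemma \ref{good} provides $t_1\in[0,1]$ with $N(t_1)\le M(E,1)$, and in the notation of Lemma \ref{after}, (\ref{weak3}) shows that
\[
\|\Theta(t)\|_2^2\le\gamma+C\gamma^{\frac13}\qquad\text{for }t\in[s_1,t_1+\tau].
\]
Thus $\oT\le C\gamma^{\frac16}$ on this interval, and (\ref{mech}) gives $\int_{s_1}^{t_1+\tau}\cE_m\le C\gamma^{\frac16}$. As $E=\cE_m+|\Om|\oT$, it follows that $E\le C\gamma^{\frac16}$.

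In any case, therefore, $\gamma\ge c_1>0$. By (\ref{low}) and the positivity of the heat kernel at time $1$, there is $t_\star\in[1,3]$ with $\Theta(t_\star)\ge c_2>0$.
Since $\ell_\eps(\xi)\le\ln\min\{\xi,1\}+2\xi$, (\ref{Ld}) implies that
\[
\io\ln\min\{\Theta(t),1\}\ge|\Om|\ln c_2-2E\qquad\text{for }t\in[t_\star,\tm).
\]
By Jensen's inequality, $\io\min\{\Theta(t),1\}\ge|\Om|c_2e^{-2\Tinf}$ for these $t$. Another application of (\ref{low}) over intervals of length $1$ completes the proof.
\end{proof}

The entropy production controls exactly the quantity appearing in (\ref{small}).

\begin{lem}\label{hotset}
There is $C_3>0$ such that for any solution of energy $E$, with $K_E:=2e\Tinf$ we have
\begin{equation}\label{hs}
\big|\{\Theta(t)>K_E\}\big|^{\frac13}\le C_3\cD(t)\qquad\text{whenever }\ln\Theta(t)\in W^{1,2}(\Om).
\end{equation}
\end{lem}
\begin{proof}
As $\io\Theta\le E$, the function $\psi:=(\ln\frac{\Theta(t)}{2\Tinf})_+$ vanishes on a set of measure at least $\frac12|\Om|$. The Poincar\'e--Sobolev inequality hence gives $\|\psi\|_6^2\le C_3\|\na\psi\|_2^2\le C_3\cD(t)$. It remains to note that $\psi\ge1$ on $\{\Theta(t)>K_E\}$.
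\end{proof}

The exponents in (\ref{weak3}) and (\ref{hs}) match, and this leads to a linear observability inequality.

\begin{lem}\label{obs}
Let $E,M,\delta>0$ and $\tau:=\tau(M)$. There is $C_4=C_4(E,M,\delta)>0$ with the following property. If a solution of energy $E$ satisfies $N(t_1)\le M$ and $\Theta\ge\delta$ on $[t_1,t_1+\tau]$, then for some $t_2\in[t_1+\frac\tau4,t_1+\tau]$,
\begin{equation}\label{ob}
\|u(t_2)\|_V^2+\|u_t(t_2)\|_V^2+\|\Theta(t_2)-\oT(t_2)\|_2^2+\cL(t_2)\le C_4\big(\cL(t_1)-\cL(t_1+\tau)\big).
\end{equation}
\end{lem}
\begin{proof}
Let $\Gamma:=\cL(t_1)-\cL(t_1+\tau)$, $s_1:=t_1+\frac\tau4$ and $y:=\|\Theta-\oT\|_2^2$.
We split $\Theta=\min\{\Theta,K_E\}+(\Theta-K_E)_+$. Applying Poincar\'e's inequality to the first part, and (\ref{weak3}) and (\ref{hs}) to the second, we find that
\[
y\le CK_E^2\cD+C\big|\{\Theta>K_E\}\big|^{\frac13}\le C\cD\qquad\text{a.e.~in }(s_1,t_1+\tau).
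\]
By (\ref{Ld}), $\int_{s_1}^{t_1+\tau}y\le C\Gamma$, and we can choose $s_2\in[t_1+\frac\tau2,t_1+\tau]$ with $y(s_2)\le C\Gamma$.
Taylor expansion of the logarithm about $\oT$ shows that $\cJ\le\frac{y}{2\delta^2}$. Hence, by (\ref{split}),
\[
|\Om|\big\{\ell_\eps(\oT(s_2))-\ell_\eps(\oT(s_1))\big\}=\cL(s_1)-\cL(s_2)+\cJ(s_2)-\cJ(s_1)\le C\Gamma.
\]
As $\ell_\eps'\ge\frac{1}{\Tinf}$ on $(0,\Tinf]$, this gives $(\oT(s_2)-\oT(s_1))_+\le C\Gamma$. Now (\ref{mech}) yields
\[
\int_{s_1}^{s_2}\big(\|u\|_V^2+\|u_t\|_V^2+y\big)\le C\Gamma,
\]
so that the integrand is at most $C\Gamma$ at some $t_2\in[s_1,s_2]$. Finally, the identity in (\ref{split}) shows that $\cL\le(\frac1\delta+1)\cE_m+\frac{y}{2\delta^2}$, whence also $\cL(t_2)\le C\Gamma$.
\end{proof}

We draw two conclusions. The first is exponential decay of the entropy deficit, which holds however large $N$ may become in the meantime.

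\begin{lem}\label{Ldec}
For each $E>0$ there are $C_5>0$ and $\lambda_0>0$ such that every solution of energy $E$ satisfies
\begin{equation}\label{Le}
\cL(t)+\cE_m(t)+\|\Theta(t)-\Tinf\|_1^2\le C_5e^{-\lambda_0t}\qquad\text{whenever }4\le t<\tm.
\end{equation}
\end{lem}
\begin{proof}
By Lemmata \ref{pos} and \ref{ent}, on $[4,\tm)$ the function $\cL$ is nonincreasing and at most $c_1:=|\Om|\ln_+\frac{\Tinf}{\delta_E}+E$.
Let $\eta:=\eta(E,K_E)$ and $M:=M(E,K_E)$. Given $t\ge4$ with $t+2<\tm$, put $\Gamma:=\cL(t)-\cL(t+2)$.

If $C_3\Gamma\le\eta$, then (\ref{hs}), (\ref{Ld}) and Lemma \ref{good} provide $t_1\in[t,t+1]$ with $N(t_1)\le M$, and Lemma \ref{obs} gives $\cL(t+2)\le\cL(t_2)\le C_4\Gamma$.
Otherwise, $\cL(t+2)\le c_1\le\frac{c_1C_3}{\eta}\Gamma$.
Thus $\cL(t+2)\le c_2\Gamma$ in both cases, that is, $\cL(t+2)\le\frac{c_2}{1+c_2}\cL(t)$. This proves the claim for $\cL$, and by (\ref{split}) also for $\cE_m$ and $\cJ$.

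The Csisz\'ar--Kullback--Pinsker inequality for the densities $1/|\Om|$ and $\Theta/\io\Theta$ gives $\|\Theta-\oT\|_1^2\le\frac{2E^2}{|\Om|}\cJ$. Since $\|\oT-\Tinf\|_1=\cE_m\le E$, the proof is complete.
\end{proof}

The second conclusion is that regularity persists once $\cL$ is small.

\begin{lem}\label{trap}
For all $E,M,\delta>0$ there are $\eta_1=\eta_1(E,M,\delta)>0$ and $C>0$ such that if a solution of energy $E$ satisfies $N(t_1)\le M$, $\cL(t_1)\le\eta_1$ and $\Theta\ge\delta$ on $[t_1,\tm)$, then $\tm=\infty$ and $N\le C$ on $[t_1,\infty)$.
\end{lem}
\begin{proof}
Enlarging $M$, we may assume that $M\ge3+|\Om|^{\frac12}\Tinf$. Let $\eta_1:=1/C_4(E,M,\delta)$. Then the right-hand side of (\ref{ob}) is at most $1$, so that $N(t_2)\le M$.
Since also $\cL(t_2)\le\eta_1$, the step can be repeated. We obtain times $t_k$ with $N(t_k)\le M$ and $\frac14\tau(M)\le t_{k+1}-t_k\le\tau(M)$, and the claim follows from (\ref{ext}).
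\end{proof}

Together these give the central a priori estimate.

\begin{lem}\label{main}
For each $E>0$ there are $T_0>4$, $\lambda>0$ and $C(r)>0$, $r\in(1,\frac32)$, such that every solution of energy $E$ with $\tm>T_0$ is global and satisfies (\ref{decay}) for all $t\ge T_0$.
\end{lem}
\begin{proof}
With $M:=M(E,K_E)$, choose $T_1\ge4$ such that
\[
C_5e^{-\lambda_0T_1}\le\min\Big\{\frac{\eta(E,K_E)}{C_3},\ \eta_1(E,M,\delta_E)\Big\},
\]
and let $T_0:=T_1+4$. By (\ref{Le}), (\ref{Ld}), (\ref{hs}) and Lemma \ref{good}, there is $t_1\in[T_1,T_1+1]$ with $N(t_1)\le M$.
Lemma \ref{trap} shows that $\tm=\infty$ and $N\le C$ on $[T_1+1,\infty)$. We now use (\ref{voc}) on $[t-1,t]$ three times.

For $t\ge T_1+2$, (\ref{sg}) gives $\|\Theta(t)\|_{5/2}\le C$. By interpolation with (\ref{Le}),
\[
\|\Theta(t)-\Tinf\|_2\le\|\Theta(t)-\Tinf\|_1^{\frac16}\|\Theta(t)-\Tinf\|_{5/2}^{\frac56}\le Ce^{-\lambda_0t/12}.
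\]
For $t\ge T_1+3$, the forcing $F=\dv(\C\nas u-(f_\eps(\Theta)-f_\eps(\Tinf))\B)$ therefore satisfies $\|F\|_{V^\star}\le Ce^{-\lambda_0t/12}$ on $[t-1,t]$, and $[F]_{V^\star}\le C$ there by (\ref{l1}).
With $\lambda:=\lambda_0/16$, (\ref{l3}) and (\ref{Le}) yield
\[
\|u_t(t)\|_V\le C\|u_t(t-1)\|_2+Ce^{-\lambda t}\le Ce^{-\lambda t},
\]
and hence $\|g_\eps(u_t,\Theta)(t)\|_1\le Ce^{-\lambda t}$. For $t\ge T_0$, finally, (\ref{sg}) shows that
\[
\|\Theta(t)-\Tinf\|_{W^{1,r}(\Om)}\le C\|\Theta(t-1)-\Tinf\|_1+Ce^{-\lambda t}\int_0^1\sigma^{-\frac12-\frac32(1-\frac1r)}d\sigma,
\]
where the integral is finite because $r<\frac32$. The bound for $u$ is contained in (\ref{Le}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
This is the case $\eps=0$ of Lemma \ref{main}, for any choice of $T\ge T_0$.
\end{proof}

\section{Rough initial data. Proof of Theorem \ref{T1}}\label{s5}
Let (\ref{init}) hold with $\cE(u_0,u_{0t},\Theta_0)=E$. For $\eps\in(0,1)$ we let $(u_\eps,\Theta_\eps)$ be the global strong solution of (\ref{0eps}) with the data
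\[
u_0,\qquad v_{0\eps}:=e^{-\eps A}u_{0t},\qquad\Theta_{0\eps}:=e^{\eps\Delta}\Theta_0+\frac{\|u_{0t}\|_2^2-\|v_{0\eps}\|_2^2}{2|\Om|}.
\]
These have energy exactly $E$ and converge to $(u_0,u_{0t},\Theta_0)$ in $V\times L^2\times L^1$. We write $v_\eps:=u_{\eps t}$.
To obtain compactness on the initial time interval, we adapt to (\ref{0eps}) the logarithmic refinement of the entropy introduced in \cite{win_multi}.

\begin{lem}\label{comp}
For each $T>0$, the family $(\ln(1+\Theta_\eps))_\eps$ is bounded in $L^2((0,T);W^{1,2}(\Om))$ and relatively compact in $L^2(\Om\times(0,T))$. Moreover, with $\rho(\xi):=\frac{\ln(1+\xi)}{\xi}$ and $\rho(0):=1$,
\begin{equation}\label{rho}
\sup_{\eps\in(0,1)}\int_0^T\!\!\io\rho(\Theta_\eps)|\nas v_\eps|^2<\infty,
\end{equation}
and $(\nas v_\eps)_\eps$ is uniformly integrable over $\Om\times(0,T)$.
\end{lem}
\begin{proof}
We first apply Lemma \ref{chain} i) with $\vp=1$ and two concave functions $h$ with $h(0)=0$ and $0\le h'\le1$, for which the left-hand side there is at most $E$.

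If $h'=\frac{1}{1+f_\eps}$, then $-h''(\xi)=(1+(1+\eps)\xi)^{-2}\ge\frac14(1+\xi)^{-2}$, and by (\ref{a}),
\[
\io h'(\Theta_\eps)g_\eps(v_\eps,\Theta_\eps)=\io\frac{Q(v_\eps)+\lan\B,\nas v_\eps\ran}{1+f_\eps(\Theta_\eps)}\ge-a|\Om|.
\]
Thus $y_\eps:=\ln(1+\Theta_\eps)$ is bounded in $L^2((0,T);W^{1,2}(\Om))$.
Next we take $h'=\rho\circ f_\eps$, which is admissible and satisfies $h'\ge\rho$ because $\rho$ decreases. An integration by parts gives
\[
\int_0^T\!\!\io\rho(\Theta_\eps)Q(v_\eps)\le E-\int_0^T\!\!\io v_\eps\cdot\B\na\ln\big(1+f_\eps(\Theta_\eps)\big).
\]
As $|\na\ln(1+f_\eps(\Theta_\eps))|\le|\na y_\eps|$, this proves (\ref{rho}). Since $1/\rho(\xi)=o(\xi)$ as $\xi\to\infty$, the functions $1/\rho(\Theta_\eps)$ are uniformly integrable. By (\ref{rho}) and the Cauchy--Schwarz inequality, so are the $\nas v_\eps$.

Finally, for $0\le\psi\in C^1(\bom)$, Lemma \ref{chain} i) with $h(\xi)=\ln(1+\xi)$ shows that
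\[
t\mapsto\io y_\eps(t)\psi+\int_0^t\!\!\io\big(|\na y_\eps||\na\psi|+|\B||\nas v_\eps|\psi\big)
\]
is nondecreasing. Hence $t\mapsto\io y_\eps(t)\psi$ is bounded in $BV((0,T))$, and thus relatively compact in $L^2((0,T))$.
By linearity this holds for all $\psi\in C^1(\bom)$, in particular for the Neumann eigenfunctions of $-\Delta$.
The gradient bound makes the tails of the eigenfunction expansions of the $y_\eps$ uniformly small, and compactness in $L^2(\Om\times(0,T))$ follows.
\end{proof}

We can now pass to the limit.

\begin{lem}\label{lim}
Along a sequence $\eps\searrow0$, $(u_\eps,\Theta_\eps)$ converges a.e.~to a global generalized solution $(u,\Theta)$ of (\ref{0}). It satisfies (\ref{decay}) for a.e.~$t>T_0$, with the constants from Lemma \ref{main}.
\end{lem}
\begin{proof}
By energy conservation, Lemma \ref{comp} and the Dunford--Pettis theorem, we can achieve that
\begin{align*}
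&u_\eps\to u\ \text{ in }C^0_{loc}([0,\infty);L^2(\Om)),\text{ a.e., and weakly-$\star$ in }L^\infty((0,\infty);V),\\
&v_\eps\to u_t\ \text{ weakly-$\star$ in }L^\infty((0,\infty);L^2(\Om)),\qquad\nas v_\eps\rightharpoonup\nas u_t\ \text{ in }L^1_{loc}(\bom\times[0,\infty)),\\
&\Theta_\eps\to\Theta\ \text{ a.e.},\qquad f_\eps(\Theta_\eps)\to\Theta+\mu\ \text{ weakly-$\star$ in the dual of }L^1((0,\infty);C^0(\bom)).
\end{align*}
Here $\mu\ge0$ by Fatou's lemma, $\Theta>0$ a.e.~by (\ref{low}), and $\na\ln(1+\Theta)\in L^2_{loc}(\bom\times[0,\infty))$.
The identity (\ref{g2}) follows directly. Since $f_\eps(\Theta_\eps)\le\Theta_\eps$, lower semicontinuity gives (\ref{g1}) with $\alpha=1$.

Let $h$ be as in (\ref{g3}) and $\beta(\xi):=\int_0^\xi\sqrt{-h''}$. By Lemma \ref{comp}, the sequences
\[
\na h(\Theta_\eps),\qquad\na\beta(\Theta_\eps)\qquad\text{and}\qquad\sqrt{h'(\Theta_\eps)}\,\nas v_\eps
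\]
are bounded in $L^2_{loc}(\bom\times[0,\infty))$. Their weak limits are $\na h(\Theta)$, $\na\beta(\Theta)$ and $\sqrt{h'(\Theta)}\,\nas u_t$.
For the last one we use that weak $L^1$ convergence is preserved under multiplication by a bounded, a.e.~convergent sequence.
For the same reason, $h'(\Theta_\eps)f_\eps(\Theta_\eps)\nas v_\eps\rightharpoonup h'(\Theta)\Theta\nas u_t$ in $L^1_{loc}(\bom\times[0,\infty))$.
Thus (\ref{g3}) follows from Lemma \ref{chain} i) and weak lower semicontinuity of the two quadratic terms.
Finally, Lemma \ref{main} applies to each $(u_\eps,\Theta_\eps)$, and (\ref{decay}) passes to the limit by lower semicontinuity.
\end{proof}

We do not know whether $\na u_\eps$ converges strongly in $L^2$, and so we cannot assert that this limit eventually solves the heat equation without an additional source. A single restart removes the difficulty.

\begin{proof}[Proof of Theorem \ref{T1}]
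By Lemma \ref{main} there is $c_1=c_1(E)$ such that all $(u_\eps,\Theta_\eps)$ satisfy $N\le c_1$ on $[T_0,\infty)$. We let $M:=c_1+|\Om|^{\frac12}\Tinf$ and $\delta:=e^{-4a}\delta_E$, and fix $T_2\ge T_0$ such that
\[
C_5e^{-\lambda_0T_2}\le\eta_1(E,M,\delta).
\]
Since $W^{1,5/4}(\Om)$ embeds compactly into $L^2(\Om)$, along a subsequence of that in Lemma \ref{lim} we have
\[
u_\eps(T_2)\rightharpoonup u(T_2)\ \text{ and }\ v_\eps(T_2)\rightharpoonup v_\star\ \text{ in }V,\qquad\Theta_\eps(T_2)\to\Theta_\star\ \text{ in }L^2(\Om).
\]
Here $\Theta_\star\ge\delta_E$ and $\cE(u(T_2),v_\star,\Theta_\star)\le E$. Choose $d\in[0,\Tinf]$ with $\cE(u(T_2),v_\star,\Theta_\star+d)=E$.
Let $(\tilde u,\tilde\Theta)$ be the maximally extended strong solution of (\ref{0eps}) with $\eps=0$ which starts from $(u(T_2),v_\star,\Theta_\star+d)$ at time $T_2$.

This solution satisfies $N(T_2)\le M$ and, by (\ref{Le}),
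\[
\cL(T_2)\le\io\ln\frac{\Tinf}{\Theta_\star}=\lim_{\eps\searrow0}\io\ln\frac{\Tinf}{\Theta_\eps(T_2)}\le C_5e^{-\lambda_0T_2}.
\]
Moreover, $\tilde\Theta\ge\delta$ throughout its interval of existence, by (\ref{low}) up to time $T_2+4$ and by Lemma \ref{pos} afterwards.
It is therefore global by Lemma \ref{trap}. By Lemma \ref{main}, it satisfies (\ref{decay}) for $t\ge T:=T_2+T_0$, with $C(r)$ replaced by $C(r)e^{\lambda T_2}$.

It remains to check that the pair which equals $(u,\Theta)$ on $[0,T_2)$ and $(\tilde u,\tilde\Theta)$ on $[T_2,\infty)$ is a generalized solution, with $\mu:=0$ on $[T_2,\infty)$.
The regularity requirements follow from Lemma \ref{lim} and (\ref{Ld}), and (\ref{g1}) is clear.
Carrying out the limit passage of Lemma \ref{lim} on $(0,T_2)$ yields (\ref{g2}) and (\ref{g3}) on this interval, with terminal terms involving $v_\star$ and $\Theta_\star$.
We add the corresponding relations for $(\tilde u,\tilde\Theta)$ on $(T_2,\infty)$, which hold by Definition \ref{ds} and Lemma \ref{chain} i).
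In (\ref{g2}) the terms at time $T_2$ cancel. On the left of (\ref{g3}) they contribute
\[
\io\big\{h(\Theta_\star)-h(\Theta_\star+d)\big\}\vp(T_2)\le0,
\]
and hence may be dropped.
\end{proof}

\section{Slow relaxation in high dimensions. Proof of Theorem \ref{T3}}\label{s6}
The local entropy $\ln\Theta+\lan\B,\nas u\ran$ can leave a region only at a rate bounded by the capacity of that region.

\begin{lem}\label{cap}
Let $(u,\Theta)$ be a global generalized solution of (\ref{0}) with $\Theta_0$ a positive constant, and let $\psi\in C_0^\infty(\Om)$. Then for a.e.~$t>0$,
\[
\io\psi^2\lan\B,\nas u(t)-\nas u_0\ran\ge-t\io|\na\psi|^2-\io\psi^2\ln_+\frac{\Theta(t)}{\Theta_0}.
\]
\end{lem}
\begin{proof}
Let $\chi\in C^\infty([0,\infty))$ be nonincreasing with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $k\in\mathbb{N}$, let $h_k$ satisfy $h_k'(\xi)=\chi(\frac\xi k)/(\xi+\frac1k)$. Then $-h_k''\ge(h_k')^2$, so that
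\[
-h_k''(\Theta)|\na\Theta|^2\psi^2-h_k'(\Theta)\na\Theta\cdot\na\psi^2\ge-|\na\psi|^2.
\]
We use (\ref{g3}) with $\vp$ approximating $\psi^2\mathbf{1}_{[0,t]}$ and drop the nonnegative viscous term. For a.e.~$t>0$ this gives
\[
\io\psi^2\ln_+\frac{\Theta(t)}{\Theta_0}\ge\io\psi^2\big\{h_k(\Theta(t))-h_k(\Theta_0)\big\}\ge-t\io|\na\psi|^2-\int_0^t\!\!\io\Theta h_k'(\Theta)\lan\B,\nas u_t\ran\psi^2.
\]
Since $\nas u_t$ is integrable, $0\le\Theta h_k'(\Theta)\le1$ and $\Theta h_k'(\Theta)\to1$ a.e., the claim follows as $k\to\infty$.
\end{proof}

At fixed energy, a ball of radius $r$ can store entropy of order $r^{n/2}$ in the form of strain. For $n\ge5$ this is much larger than its capacity, which is of order $r^{n-2}$.

\begin{proof}[Proof of Theorem \ref{T3}]
We may assume that $0\in\Om$. Fix $0\not\equiv\psi\in C_0^\infty(\{\frac12<|x|<1\})$ with $|\psi|\le1$, and let $U:=-\B\na\psi^2$. Since $\B\ne0$ and $\psi$ has compact support,
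\[
c_1:=\int_{\R^n}\psi^2\lan\B,\nas U\ran=\int_{\R^n}|\B\na\psi^2|^2>0.
\]
For radii $r_j$ with $B_{r_1}(0)\subset\Om$ and $r_{j+1}\le\frac12r_j$, to be chosen below, we let
\[
\psi_j(x):=\psi\Big(\frac{x}{r_j}\Big),\qquad u_0(x):=b\sum_{j=1}^\infty2^{-j}r_j^{1-\frac n2}U\Big(\frac{x}{r_j}\Big),\qquad u_{0t}:=0.
\]
The summands have disjoint supports, so that $u_0\in V$, with an elastic energy that does not depend on $(r_j)$.
We fix $b>0$ such that this energy is $\frac E2$, and let $\Theta_0:=\frac{E}{2|\Om|}$.

Let $(u,\Theta)$ be any corresponding generalized solution. From $\ln_+\xi\le\frac n2\xi^{\frac2n}$, H\"older's inequality and (\ref{g1}) we obtain $\io\psi_j^2\ln_+\frac{\Theta(t)}{\Theta_0}\le Cr_j^{n-2}$ for a.e.~$t$. Lemma \ref{cap} thus gives
\[
\io\psi_j^2\lan\B,\nas u(t)\ran\ge c_1b2^{-j}r_j^{\frac n2}-C(1+t)r_j^{n-2},
\]
and this extends to all $t>0$ because $u$ is weakly continuous in $V$. By the Cauchy--Schwarz inequality, there are $c_2,c_3>0$, independent of $(r_j)$ and of the solution, such that
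\[
\|u(t)\|_{W^{1,2}(\Om)}\ge c_22^{-j}-c_3(1+t)r_j^{\frac{n-4}{2}}\qquad\text{for all }t>0\text{ and }j\in\mathbb{N}.
\]
Choose $t_j\nearrow\infty$ such that $\omega\le4^{-j}$ on $[t_j,\infty)$. As $n\ge5$, we can then take $r_j$ so small that $c_3(1+t_{j+1})r_j^{(n-4)/2}\le c_22^{-j-1}$.
It follows that $\|u(t)\|_{W^{1,2}(\Om)}\ge c_22^{j-1}\omega(t)$ for all $t\in[t_j,t_{j+1}]$, which proves the theorem.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{benilan_brezis} {\sc B\'enilan, Ph., Brezis, H.}: Nonlinear problems related to the Thomas--Fermi equation. J. Evol. Equ. {\bf 3} (2003)
\bibitem{BC1} {\sc Bies, P.M., Cie\'slak, T.}: Global-in-time regular unique solutions with positive temperature to one-dimensional thermoelasticity. SIAM J. Math. Anal. {\bf 55} (2023)
\bibitem{BC2} {\sc Bies, P.M., Cie\'slak, T.}: Time-asymptotics of a heated string. Math. Ann. {\bf 391} (2025)
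\bibitem{BC3} {\sc Bies, P.M., Cie\'slak, T.}: Exponential stabilization and spatial sign changes in one-dimensional thermoelasticity. arXiv:2612.28534
\bibitem{BCFLMT} {\sc Bies, P.M., Cie\'slak, T., Fuest, M., Lankeit, J., Muha, B., Trifunovi\'c, S.}: Existence, uniqueness, and long-time asymptotic behavior of regular solutions in multidimensional thermoelasticity. arXiv:2507.20794
\bibitem{blanchard_guibe} {\sc Blanchard, D., Guib\'e, O.}: Existence of a solution for a nonlinear system in thermoviscoelasticity. Adv. Differential Equations {\bf 5} (2000)
\bibitem{CMT} {\sc Cie\'slak, T., Muha, B., Trifunovi\'c, S.}: Global weak solutions in nonlinear 3D thermoelasticity. Calc. Var. Partial Differential Equations {\bf 63} (2024)
\bibitem{dafermos} {\sc Dafermos, C.M.}: Global smooth solutions to the initial-boundary value problem for the equations of one-dimensional nonlinear thermoviscoelasticity. SIAM J. Math. Anal. {\bf 13} (1982)
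\bibitem{dafermos_hsiao} {\sc Dafermos, C.M., Hsiao, L.}: Global smooth thermomechanical processes in one-dimensional nonlinear thermoviscoelasticity. Nonlinear Anal. {\bf 6} (1982)
\bibitem{FPR} {\sc Feireisl, E., Petzeltov\'a, H., Rocca, E.}: Existence of solutions to a phase transition model with microscopic movements. Math. Methods Appl. Sci. {\bf 32} (2009)
\bibitem{fricke} {\sc Fricke, T.}: Quantitative positivity properties of the temperature in multi-dimensional thermoviscoelastic systems. arXiv:2610.31124
\bibitem{hsiao_luo} {\sc Hsiao, L., Luo, T.}: Large-time behavior of solutions to the equations of one-dimensional nonlinear thermoviscoelasticity. Quart. Appl. Math. {\bf 56} (1998)
\bibitem{leray} {\sc Leray, J.}: Sur le mouvement d'un liquide visqueux emplissant l'espace. Acta Math. {\bf 63} (1934)
\bibitem{ma_guo} {\sc Ma, C., Guo, B.}: Asymptotic behavior of the solution with positive temperature in nonlinear 3D thermoelasticity. arXiv:2603.09610
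\bibitem{meyer} {\sc Meyer, Y.}: Wavelets, paraproducts, and Navier--Stokes equations. In: Current Developments in Mathematics 1996, International Press
\bibitem{pawlow_zajaczkowski} {\sc Paw{\l}ow, I., Zaj\c{a}czkowski, W.M.}: Global regular solutions to a Kelvin--Voigt type thermoviscoelastic system. SIAM J. Math. Anal. {\bf 45} (2013)
\bibitem{racke_zheng} {\sc Racke, R., Zheng, S.}: Global existence and asymptotic behavior in nonlinear thermoviscoelasticity. J. Differential Equations {\bf 134} (1997)
\bibitem{roubicek} {\sc Roub\'{\i}\v{c}ek, T.}: Thermo-visco-elasticity at small strains with $L^1$-data. Quart. Appl. Math. {\bf 67} (2009)
\bibitem{shibata} {\sc Shibata, Y.}: Global in time existence of small solutions of nonlinear thermoviscoelastic equations. Math. Methods Appl. Sci. {\bf 18} (1995)
\bibitem{win_jde} {\sc Winkler, M.}: Aggregation vs.~global diffusive behavior in the higher-dimensional Keller--Segel model. J. Differential Equations {\bf 248} (2010)
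\bibitem{win_1d} {\sc Winkler, M.}: Large time stabilization of rough-data solutions in one-dimensional nonlinear thermoelasticity. arXiv:2602.05962
\bibitem{win_multi} {\sc Winkler, M.}: Global solvability and stabilization in multi-dimensional small-strain nonlinear thermoviscoelasticity. arXiv:2602.05964
\end{thebibliography}
\end{document}
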